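# A short proof of Kolář's convexifiability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolář gave a sufficient condition and a matching necessary condition for a pseudoconvex hypersurface of finite type in $\mathbb C^2$ to be locally biholomorphic to a convex one. We prove both from the chain rule and a rescaling. In the necessary condition, which is the harder half, the unknown biholomorphism enters through a single holomorphic function. It need not be normalized or factored, and there are no cases to distinguish. The argument works for arbitrary positive weights and uses convexity only in complex tangential directions.

## 1. The criterion and what is new

Write $w=u+iv$. For $\lambda,\mu>0$, give $z,\bar z$ the weight $\lambda$ and $u,w$ the weight $\mu$. A polynomial *has weight* $\nu$ if all its monomials do. For a smooth real germ $F(z,u)$ at $0\in\mathbb C\times\mathbb R$, the notation
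$$F=P+o_{wt}(1) \tag{1}$$
means that $P$ is a polynomial of weight $1$ and that every monomial in the Taylor series of $F-P$ has weight greater than $1$.

Let $\mathbb H$ be the space of functions $h=\operatorname{Re}H(z,u)$, where $H(z,w)$ is a holomorphic polynomial of weight $1$. Put
$$S_2=\{(z,u):|z|^2+u^2=1\},\qquad S_1=\{\zeta\in\mathbb C:|\zeta|=1\}.$$
We write $D^2f(q;X)=\frac{d^2}{d\tau^2}f(q+\tau X)|_{\tau=0}$, often omitting the point $q$. The real Hessian in the $z$-direction is $D_z^2f(z,u;\zeta)=D^2f((z,u);(\zeta,0))$.

Let $\Omega\subset\mathbb C^2$ be pseudoconvex with smooth boundary $M$, and let $p\in M$ have finite type $k>2$. Kolář [6] takes $\lambda=1/k$. He takes for $\mu$ the least allowable weight, meaning the least one, in a certain discrete set of rationals, for which $\Omega=\{v>F\}$ and (1) holds in some holomorphic coordinates centred at $p$. The hypersurface $v=P$ is the *generalized model*.

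If there are arbitrarily small allowable weights, he sets $\mu=0$ and uses the ordinary model. In that case $P=P(z)$ is homogeneous of degree $k$, and $F(z,0)=P(z)+O(|z|^{k+1})$.

**Theorem 1** (Kolář [6, Propositions A and B]).

**(A)** *If $D_z^2(P+h)>0$ on $S_2\times S_1$ for some $h\in\mathbb H$, then $M$ is locally convexifiable at $p$, that is, convex in some local holomorphic coordinates.*

**(B)** *If $M$ is locally convexifiable at $p$, then $D_z^2(P+h)\ge0$ on $S_2\times S_1$ for some $h\in\mathbb H$.*

**Previous work.** Strictly pseudoconvex points are convexifiable by Narasimhan's lemma. Kohn and Nirenberg [3] showed that points of finite type need not be. Kolář treated ordinary models in [4, 5] and proved Theorem 1 in [6]. I know of no other proof of it.

The proof of (B) in [6] normalizes an arbitrary biholomorphism and factors it into a "superhomogeneous" map and a polynomial shear. It compares weights in the implicit equation for the transformed graph, in the manner of Chern and Moser. It then separates two cases, and in each follows a curve of nonconvexity through the shear. The case $\mu=0$ is quoted from [5]. A later necessary condition for ordinary models in higher dimensions [7, §6] also uses the implicit equation and a case distinction.

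**What is new.** We give a proof of (B) that needs none of these steps. It rests on one formula, (3) below, which also gives (A). We obtain the following more general statement, which assumes neither pseudoconvexity, nor finite type, nor minimality of the weights.

**Theorem 2.** *Let $\lambda,\mu>0$ be real numbers, let $F$ satisfy (1), and let $\Omega=\{v>F\}$ and $M=\{v=F\}$ near $0$.*

**(a)** *Suppose that $\lambda,\mu<\frac12$, that $h=\operatorname{Re}H\in\mathbb H$, and that $D_z^2(P+h)>0$ on $S_2\times S_1$. Then*
$$\Phi(z,w)=(z,\ w+iw^2+iH(z,w))$$
*is biholomorphic near $0$, and $\Phi(\Omega)$ is convex near $0$.*

**(b)** *Suppose that $\Phi(\Omega)$ is convex near $\Phi(0)$ for some biholomorphic germ $\Phi$ at $0$. Then $D_z^2(P+h)\ge0$ everywhere for some $h\in\mathbb H$. In place of convexity, it suffices that the real Hessian of a defining function of $\Phi(\Omega)$ be nonnegative on complex tangent vectors at all boundary points near $\Phi(0)$.*

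The weaker hypothesis in (b) is the Behnke–Peschl condition, which holds for smoothly bounded lineally convex domains [1, 2].

The main simplification is in (b). The correction $iw^2$ in (a) is the classical one, also used in [6], and weighted dilations are a standard tool. Besides Taylor's formula and the chain rule, the proof uses only the second-derivative test for convexity: a smooth domain $\{\rho<0\}$ is convex near a boundary point if and only if $D^2\rho\ge0$ on real tangent vectors at all nearby boundary points.

## 2. Two calculus facts

**Rescaling.** Let $\delta_t(z,w)=(t^\lambda z,t^\mu w)$. All limits are taken as $t\downarrow0$.

If a smooth germ $f(z,u)$ has no Taylor terms of weight less than $\nu$, then $t^{-\nu}f\circ\delta_t$ converges to the part of $f$ of weight $\nu$, in $C^2$ on compact sets. This is clear for polynomials. A Taylor remainder vanishing to order $N$ contributes $O(t^{N\min(\lambda,\mu)-\nu})$, which tends to $0$ if $N$ is large. In particular,
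$$F_t:=t^{-1}F\circ\delta_t\longrightarrow P\quad\text{in $C^2$ on compact sets.} \tag{2}$$

**The chain rule.** Let $r=F-v$, so that
$$dr(Y_1,Y_2)=\operatorname{Re}\,[\,2F_zY_1+(F_u+i)Y_2\,].$$
A vector is complex tangent to $M$ exactly when the bracket vanishes.

For a biholomorphic germ $\Phi$, the function $\rho=r\circ\Phi^{-1}$ defines $\Phi(\Omega)$. Put
$$Q(X)=D^2\rho(\Phi'X),\qquad \Gamma(X)=(\Gamma_1(X),\Gamma_2(X))=(\Phi')^{-1}D^2\Phi(X).$$
Each $\Gamma_j$ is a complex quadratic form in $X$ whose coefficients are holomorphic in $(z,w)$. Differentiating $r=\rho\circ\Phi$ twice gives $D^2r(X)=Q(X)+dr(\Gamma(X))$. For $X=(\zeta,\omega)$ this reads
$$Q(X)=D^2F(\zeta,\operatorname{Re}\omega)-\operatorname{Re}\,[\,2F_z\Gamma_1(X)+(F_u+i)\Gamma_2(X)\,]. \tag{3}$$
Thus $\Phi(\Omega)$ is convex near $\Phi(0)$ exactly when $Q\ge0$ on the real tangent vectors of $M$ near $0$. The weaker hypothesis in (b) says that $Q\ge0$ on the complex tangent vectors.

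## 3. Necessity: proof of Theorem 2(b)

Let $a(z,w)$ be the coefficient of $\zeta^2$ in $\Gamma_2(\zeta,\omega)$. It is holomorphic near $0$.

At the point $(z,u+iF)$ of $M$, apply (3) to the complex tangent vector $(\zeta,\omega)$ with $\zeta\in S_1$ and $\omega=-2F_z\zeta/(F_u+i)$. We have $|\omega|\le2|F_z|$ and $a(z,u+iF)=a(z,u)+O(|F|)$. So $Q\ge0$ gives a constant $C$ such that
$$D_z^2F(z,u;\zeta)\ \ge\ \operatorname{Re}\,[(F_u+i)\,a(z,u)\,\zeta^2]-C(|F|+|F_z|)$$
for all small $(z,u)$ and all $\zeta\in S_1$.

Fix any $(z,u)\in\mathbb C\times\mathbb R$. Evaluate this inequality at $\delta_t(z,u)$ and multiply by $t^{2\lambda-1}$. With
$$a_t=t^{2\lambda-1}a(\delta_t(z,u)),\qquad c_t=F_u(\delta_t(z,u))+i,$$
the result is
$$D_z^2F_t(z,u;\zeta)\ \ge\ \operatorname{Re}(c_ta_t\zeta^2)-C\big(t^{2\lambda}|F_t|+t^\lambda|\partial_zF_t|\big). \tag{4}$$
By (2), the last term tends to $0$, and the left side is bounded uniformly in $\zeta$. For each $t$ we can choose $\zeta\in S_1$ with $\operatorname{Re}(c_ta_t\zeta^2)=|c_ta_t|\ge|a_t|$. Hence $a_t$ stays bounded.

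It follows that $a$ has no Taylor terms of weight less than $1-2\lambda$. Otherwise its part of lowest weight, being a nonzero holomorphic polynomial, would be nonzero at some $(z,u)\in\mathbb C\times\mathbb R$, and at that point $|a_t|\to\infty$.

Therefore $a_t\to b(z,u)$, where the holomorphic polynomial $b$, possibly zero, is the part of $a$ of weight $1-2\lambda$. Also $c_t\to c:=F_u(0)+i$. The limit of (4) is
$$D_z^2P(z,u;\zeta)\ge\operatorname{Re}\,[\,c\,b(z,u)\,\zeta^2\,].$$
Integrate each monomial of $-cb$ twice in $z$. This gives a holomorphic polynomial $H$ of weight $1$ with $H_{zz}=-cb$. For $h=\operatorname{Re}H$ we have $D_z^2h=\operatorname{Re}(H_{zz}\zeta^2)$, so $D_z^2(P+h)\ge0$. $\qquad\square$

## 4. Sufficiency: proof of Theorem 2(a)

Since $\lambda,\mu<\frac12$, neither $F$ nor $H$ has linear terms. In particular $\Phi'(0)$ is the identity. For this $\Phi$,
$$\Gamma_1=0,\qquad \Gamma_2(X)=\frac{i\,(2\omega^2+D^2H(X))}{1+2iw+iH_w}.$$
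So (3) becomes
$$Q(X)=D^2F(\zeta,\operatorname{Re}\omega)+\operatorname{Re}\,[\,\kappa\,(2\omega^2+D^2H(X))\,], \tag{5}$$
where $\kappa=(1-iF_u)/(1+2iw+iH_w)$ equals $1$ at the origin.

Let $(z,u)$ and $(\zeta,s)$ range over $S_2$. Let $q_t$ be the point of the graph $M$ over $\delta_t(z,u)$. Let $X_t=(t^{\lambda-1/2}\zeta,\omega_t)$ be the real tangent vector at $q_t$ with $\operatorname{Re}\omega_t=s$. Put $\varepsilon=t^{1/2-\mu}$, which tends to $0$.

Differentiate the identities $F\circ\delta_t=tF_t$ and $H\circ\delta_t=tH$, and use (2). With $F_t$ and its derivatives evaluated at $(z,u)$, we get, uniformly on $S_2\times S_2$,
$$\begin{aligned}
\omega_t&=s+it^{1/2}\,dF_t(\zeta,\varepsilon s)&&\longrightarrow\ s,\\
D^2F\big(\delta_t(z,u);(t^{\lambda-1/2}\zeta,s)\big)&=D^2F_t(\zeta,\varepsilon s)&&\longrightarrow\ D_z^2P(z,u;\zeta),\\
D^2H(q_t;X_t)&=D^2H\big((z,u+it^{1-\mu}F_t);(\zeta,\varepsilon\omega_t)\big)&&\longrightarrow\ H_{zz}(z,u)\zeta^2.
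\end{aligned}$$
By (5), at the point $q_t$,
$$Q(X_t)\longrightarrow D_z^2(P+h)(z,u;\zeta)+2s^2$$
uniformly. The limit is positive on the compact set $S_2\times S_2$. So there is $t_0>0$ such that $Q(X_t)>0$ on that set whenever $0<t<t_0$.

The points $q_t$ with $0<t<t_0$ fill a punctured neighbourhood of $0$ in $M$. Every nonzero tangent vector at $q_t$ is a real multiple of some $X_t$. Thus $Q$ is positive definite on the tangent spaces in this punctured neighbourhood. By continuity it is semidefinite on the tangent space at $0$. Hence $\Phi(\Omega)$ is convex near $0$. $\qquad\square$

## 5. Proof of Theorem 1

If $M$ is convex in some coordinates, its convex side is $\Omega$. Otherwise both sides would be pseudoconvex, so $M$ would be Levi flat near $p$, contrary to finite type.

**(B)** If $\mu>0$, this is Theorem 2(b). If $\mu=0$, then (1) holds for the weights $(1/k,2)$ with the same $P$, because every monomial containing $u$ has weight at least $2$. Theorem 2(b) for these weights gives the required $h$, of the form $\operatorname{Re}(\alpha z^k)$.

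**(A)** Since $\lambda=1/k<\frac12$, we need only check that $0<\mu<\frac12$. As observed in [6], this follows from the hypothesis on the $u$-axis. Positivity of $D_z^2(P+h)$ at $(0,1)$ forces $P+h$ to contain terms quadratic in $z,\bar z$. These have a factor $u^l$ with $l\mu=1-2/k>0$, so $\mu>0$ and $l>0$. Positivity at $(0,-1)$ as well forces $l$ to be even. Hence $\mu<1/l\le\frac12$, and Theorem 2(a) applies. $\qquad\square$

## 6. The freedom of weights gives a stronger test

This section is not needed above. It gives a nonconvexifiable hypersurface that Theorem 2(b) detects at the origin and Theorem 1(B) does not. We use the polynomial $K=|z|^6+|z|^2\operatorname{Re}z^4$ from the examples in [6, §5], and put
$$F=|z|^{10}+|z|^8u^2+K(z)u^6.$$

*The hypersurface is pseudoconvex near $0$.* For any graph $v=F$, the Levi form on the complex tangent vector $(1,\omega)$ is $F_{z\bar z}+O(|F_z|)$. Let $E=|z|^8+|z|^6u^2+|z|^4u^6$. Since $K_{z\bar z}=9|z|^4+5\operatorname{Re}z^4$, we have $F_{z\bar z}\ge4E$, while $F_z=O(|z|E)$. So the Levi form is nonnegative near $0$. The type at $0$ is $10$.

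*Its generalized model passes the test of Theorem 1(B).* The weight $\mu=1/10$ is allowable. Suppose a smaller weight were allowable. In the corresponding coordinates, all monomials of the graph function containing $u$ would have degree greater than $10$. The part of the Levi form of lowest degree, namely $8$, would then be invariant under translation in one real direction.

This property is unaffected by changes of coordinates on $M$ and by positive smooth factors. In the given coordinates that part is $|z|^6(25|z|^2+16u^2)$. It has no such direction, because its zero set is the $u$-axis and it depends on $u$. Hence the generalized model is $P=|z|^{10}+|z|^8u^2$, which is convex in $z$.

*It is not convexifiable at $0$.* Choose weights with $6\lambda+6\mu=1$ and $\lambda/\mu>2$ irrational. Then (1) holds with $P=Ku^6$, and $\mathbb H=\{\operatorname{Re}(\alpha z^6)u^6:\alpha\in\mathbb C\}$. If the hypersurface were convexifiable, Theorem 2(b) at $u=1$ would make some $K+\operatorname{Re}(\alpha z^6)$ convex. Averaging this function with its composition with $z\mapsto iz$ would show that $K$ is convex. But $K(1+iy)=2-2y^2+O(y^4)$, a contradiction. The same argument shows that no holomorphic coordinates make this hypersurface satisfy the Behnke–Peschl condition near $0$.
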